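\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\cvlaw}{\overset{\mathcal{L}}{\longrightarrow}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theo}{Theorem}[section]
\newtheorem{corr}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}

\title{A short proof of the central limit theorem\\ for associated point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
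Sums of local functionals of a positively or negatively associated point process are asymptotically normal, by a theorem of Poinas, Delyon and Lavancier that requires neither stationarity nor any regularity of the domains of summation. We give a short proof of this theorem which starts from the definition of association and ends with Lindeberg's theorem for independent variables. It uses neither mixing coefficients nor Stein's method. The proof allows a weaker decay condition and applies to triangular arrays. As an application, the central limit theorem for functionals of determinantal point processes follows in a few lines, and needs no decay assumption when the kernel is translation-invariant.
\end{abstract}

\section{Introduction}

Positive association (PA) and negative association (NA) prescribe the sign of the covariance between increasing functionals. For point processes on $\R^d$ they model attraction and repulsion, and determinantal point processes (DPPs) are the best known NA examples \cite{Ghosh,Lyons}. Poinas, Delyon and Lavancier \cite[Theorem 3.1]{PDL} proved a central limit theorem (CLT) for sums of local functionals of an associated process over an arbitrary increasing sequence of finite subsets of $\Z^d$. They assume moments of order $2+\delta$, a polynomial decay of pair correlations and a lower bound on the variance.

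Their proof follows Bolthausen's version of Stein's method \cite{Bolt}. After bounding the $\alpha$-mixing coefficients of the process, it invokes a Stein-type criterion for asymptotic normality and splits the resulting expression into three terms. Two terms are handled by the estimates of \cite{Bolt}, which involve the mixing of four variables at a time, and the third by a covariance inequality. A second argument then passes from bounded to unbounded functionals. We know of no other proof in this generality. The later results obtained by Stein's method give rates of convergence, but assume third moments together with exponential decay \cite{Wir} or stationarity \cite{CXY}. The cumulant method of \cite{BYY} needs correlations of all orders to decay faster than any power.

In Section~\ref{sec:NA} we prove the covariance inequality of \cite{PDL} (Theorem~\ref{cov}). Its short derivation, due to \cite{BS,PDL}, is unchanged. It relies, however, on the extension of association from vectors of counts to all increasing functionals. This extension was obtained by descriptive set theory in \cite{Lyons}, by a functional monotone class theorem in \cite{PDL} and by Strassen's theorem in \cite{LSY}. We get the case we need from one application of martingale convergence.

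Section~\ref{sec:CLT} contains the proof of the CLT (Theorem~\ref{CLT}). We discard, in a single step, the large values of the summands and the sites lying in thin corridors. What remains is a sum of uniformly small blocks, and one estimate shows that these may be treated as independent. The ingredients are classical. Blocks and corridors go back to Bernstein \cite{Bern}. Factorising a characteristic function by means of covariances is Newman's method \cite{Newman}; see \cite{CG,BSh} for its development and \cite{McA} for a recent use. The method is usually applied on boxes or regularly growing sets. To reach arbitrary sets we choose the position of the corridors by averaging, as in the shifting technique of \cite{HM}. From \cite{PDL} we take the observation that adding a point hardly changes a normalised sum of bounded local terms. Our contribution is to show that these elementary devices suffice for the whole theorem.

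Section~\ref{sec:DPP} turns to DPPs and recovers \cite[Theorem 4.4]{PDL}. Since our summands may depend on the observation window, no boundary term appears. The determinant inequalities and the variance computation that control this term in \cite[Appendix B]{PDL} are therefore not needed.

\section{Associated point processes and covariance inequalities}\label{sec:NA}

\subsection{Notation}

Throughout, $X$ is a simple, locally finite point process on $\R^d$, all sets and functions are measurable, and $N(A):=\card(X\cap A)$. We write $|A|$ for the volume of $A\subset\R^d$, $|I|$ for the cardinality of $I\subset\Z^d$, and $|i|_\infty$ for the supremum norm of $i\in\Z^d$. Truncation at level $u$ is denoted by
\[
[x]_u:=x\mathbf 1_{\{|x|\leq u\}}.
\]
For complex variables we keep the convention $\cov(U,V)=\E[UV]-\E[U]\E[V]$.

The $k$th intensity function $\rho_k$ is the density of the $k$th factorial moment measure of $X$. It is well-defined when this measure is locally finite and absolutely continuous. If $\rho_1$ and $\rho_2$ are well-defined, which we assume in this section, then counts in bounded sets are square integrable and, for bounded disjoint $A$ and $B$,
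\begin{equation}\label{defD}
\cov(N(A),N(B))=\int_{A\times B}D(x,y)\der x\der y,\qquad D(x,y):=\rho_2(x,y)-\rho_1(x)\rho_1(y).
\end{equation}

\subsection{Negative and positive association}

\begin{defin}\label{defass}
The process $X$ is NA if
\[
\cov\big(F(N(A_1),\dots,N(A_k)),\,G(N(B_1),\dots,N(B_l))\big)\leq 0
\]
whenever $F,G$ are bounded and non-decreasing in each coordinate and $A_1,\dots,A_k,B_1,\dots,B_l$ are bounded and pairwise disjoint. It is PA if these covariances are non-negative, even when the $A_i$ are allowed to meet the $B_j$. In either case $X$ is called associated.
\end{defin}

A function $F$ of point configurations is increasing if $F(\eta)\leq F(\xi)$ whenever $\eta\subset\xi$. The next result is known \cite{Lyons,PDL,LSY}, and we give a short proof in Appendix~\ref{app}.

\begin{theo}\label{ext}
Let $A,B$ be bounded disjoint sets, and let $F,G$ be increasing functions such that $F(X\cap A)$ and $G(X\cap B)$ are square integrable. Then $\cov(F(X\cap A),G(X\cap B))$ is non-positive if $X$ is NA and non-negative if $X$ is PA. In the PA case $A$ and $B$ need not be disjoint.
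\end{theo}

To deal with functions that are not monotone, we measure the effect of adding a point by
\[
\|f\|_A:=\sup\{|f(\xi\cup\{x\})-f(\xi)|:\ \xi\subset A\text{ finite},\ x\in A\}.
\]

\begin{theo}[{\cite[Theorem 2.5]{PDL}}]\label{cov}
Let $X$ be associated, let $A,B$ be as in Theorem~\ref{ext}, and let $f,g$ be bounded real functions. Then
\begin{equation}\label{eqcov}
|\cov(f(X\cap A),g(X\cap B))|\leq\|f\|_A\|g\|_B\,|\cov(N(A),N(B))|.
\end{equation}
For complex $f$ and $g$ the bound holds with an additional factor $4$.
\end{theo}

\begin{proof}
Write $f,g$ for $f(X\cap A),g(X\cap B)$, and put $P=\|f\|_AN(A)$ and $Q=\|g\|_BN(B)$. The functionals $P\pm f$ and $Q\pm g$ are increasing. With $e=1$ in the PA case and $e=-1$ in the NA case, Theorem~\ref{ext} gives
\[
0\leq e\cov(P+f,Q+g)+e\cov(P-f,Q-g)=2e\cov(P,Q)+2e\cov(f,g).
\]
The same holds with $-f$ in place of $f$, and \eqref{eqcov} follows. In the complex case, separate real and imaginary parts.
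\end{proof}

The usual truncation behind Davydov's inequality \cite{Dav} gives a version for unbounded variables.

\begin{corr}\label{unb}
Let $X$ be associated, $A,B$ be bounded and disjoint, $c=\int_{A\times B}|D|$ and $\delta>0$. If $Z$ and $Z'$ are real functions of $X\cap A$ and $X\cap B$ respectively, with $\|Z\|_{2+\delta}\leq1$ and $\|Z'\|_{2+\delta}\leq 1$, then
\[
|\cov(Z,Z')|\leq 8c^{\delta/(2+\delta)}.
\]
\end{corr}

\begin{proof}
For real $z,z'$ and $u>0$ we have $|zz'-[z]_u[z']_u|\leq u^{-\delta}(|z|^{2+\delta}+|z'|^{2+\delta})$, because the left side vanishes unless $\max(|z|,|z'|)>u$. Integrate this against the law of $(Z,Z')$ and against the product of its marginals. Together with \eqref{eqcov} and \eqref{defD}, this gives
\[
|\cov(Z,Z')|\leq 4u^{-\delta}+|\cov([Z]_u,[Z']_u)|\leq 4u^{-\delta}+4u^2c.
\]
Take $u=c^{-1/(2+\delta)}$, or let $u\to\infty$ if $c=0$.
\end{proof}

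\section{Central limit theorem for associated point processes}\label{sec:CLT}

Fix $s\geq R>0$ and let $C_i:=Ri+[-s/2,s/2]^d$ for $i\in\Z^d$. These cubes may overlap, but a point belongs to at most $\kappa:=(s/R+1)^d$ of them, and $\dist(C_i,C_j)\geq R|i-j|_\infty-s$. Given finite sets $I_n\subset\Z^d$ and real functions $f_{n,i}$, we put
\[
Y_{n,i}:=f_{n,i}(X\cap C_i)-\E[f_{n,i}(X\cap C_i)],\qquad S_n:=\sum_{i\in I_n}Y_{n,i},\qquad \sigma_n^2:=\var(S_n).
\]
The dependence between two cubes is measured by $c_{ij}:=\int_{C_i\times C_j}|D|$.

In \cite[Theorem 3.1]{PDL} the sets $I_n$ are strictly increasing, the functions do not depend on $n$, and the assumptions are \ref{C1}, \ref{C2} and \ref{C4} below together with
\begin{equation}\label{orig}
\sup_{|x-y|\geq r}|D(x,y)|=o\big(r^{-(d+\epsilon)(2+\delta)/\delta}\big)\quad\text{for some }\epsilon>0.
\end{equation}
Under \eqref{orig} we have $c_{ij}^{\delta/(2+\delta)}=O(|i-j|_\infty^{-d-\epsilon})$ uniformly as $|i-j|_\infty\to\infty$, so \ref{C3} holds with $\theta(q)=O(q^{-\epsilon})$. The following statement thus contains theirs.

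\begin{theo}\label{CLT}
Suppose that $|I_n|\to\infty$ and that, for some $\delta>0$:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $X$ is associated and $\rho_1,\rho_2$ are well-defined;
\item\label{C2} $\sup_n\sup_{i\in I_n}\|Y_{n,i}\|_{2+\delta}<\infty$;
\item\label{C3} $\theta(q):=\sup_{i}\sum_{j:\,|j-i|_\infty>q}c_{ij}^{\delta/(2+\delta)}\to0$ as $q\to\infty$;
\item\label{C4} $\liminf_n\sigma_n^2/|I_n|>0$.
\end{enumerate}
Then $S_n/\sigma_n\cvlaw\mathcal N(0,1)$.
\end{theo}

\begin{proof}
We drop the index $n$ where possible, and rescale so that $\|Y_i\|_{2+\delta}\leq1$. Put
\[
m=|I_n|,\qquad q=\lceil\log m\rceil,\qquad T=\min\big(q,\theta(q)^{-1/3}\big).
\]
Then $m=O(\sigma_n^2)$ and, as $n\to\infty$,
\begin{equation}\label{scales}
q\to\infty,\qquad T\to\infty,\qquad T^2\theta(q)\to0,\qquad Tq^{2d}/\sigma_n\to0 .
\end{equation}
We take $n$ so large that $q>s/R$ and $\theta(q)\leq1$.

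\medskip\noindent
\underline{First step: Reduction to bounded blocks.} For $a\in\{1,\dots,q^2\}^d$, consider the blocks
\[
a+q^2z+\{1,\dots,q^2-q\}^d,\qquad z\in\Z^d.
\]
Sites $i,j$ in different blocks satisfy $|i-j|_\infty>q$. If $a$ is chosen uniformly, a given site lies in no block with probability $1-(1-1/q)^d\leq d/q$. We can therefore fix $a$ so that at most $dm/q$ sites of $I_n$ lie in no block. Let $J_1,\dots,J_L$ be the non-empty intersections of the blocks with $I_n$, let $J$ be their union, and set
\[
U_k:=\frac1{\sigma_n}\sum_{i\in J_k}\big([Y_i]_T-\E[Y_i]_T\big),\qquad U:=U_1+\dots+U_L,
\]
where $\E[Y_i]_T$ is the mean of the truncated variable.

We have $S_n-\sigma_nU=\sum_{i\in I_n}(Z_i-\E Z_i)$ with $Z_i:=Y_i-\mathbf 1_J(i)[Y_i]_T$. Here $|Z_i|\leq|Y_i|$ for all $i$, and $\E Z_i^2\leq T^{-\delta}$ for $i\in J$, so $\sum_i\E Z_i^2\leq m(d/q+T^{-\delta})$. Fix an integer $r>s/R$. We bound $\cov(Z_i,Z_j)$ by $(\E Z_i^2+\E Z_j^2)/2$ when $|i-j|_\infty\leq r$, and by Corollary~\ref{unb} otherwise. This gives
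\[
\frac1m\var(S_n-\sigma_nU)\leq(2r+1)^d\Big(\frac dq+T^{-\delta}\Big)+8\theta(r).
\]
Letting $n\to\infty$ and then $r\to\infty$, we get $\|S_n/\sigma_n-U\|_2\to0$. Hence $\var(U)\to1$, and it is enough to prove that $U\cvlaw\mathcal N(0,1)$.

\medskip\noindent
\underline{Second step: Comparison with independent blocks.} Let $V_k:=\sum_{l>k}U_l$. The variables $U_k$ and $V_k$ are bounded functions of the restrictions of $X$ to the disjoint sets $A_k:=\bigcup_{i\in J_k}C_i$ and $B_k:=\bigcup_{l>k}A_l$. Adding a point changes either of them by at most $2\kappa T/\sigma_n$. Moreover, since $\theta(q)\leq 1$, every $c_{ij}$ with $|i-j|_\infty>q$ is at most $1$, so that
\begin{equation}\label{cross}
\sum_{k}|\cov(N(A_k),N(B_k))|\leq\sum_{i\in I_n}\ \sum_{j:\,|j-i|_\infty>q}c_{ij}\leq m\theta(q).
\end{equation}
For any $\lambda$-Lipschitz function $g:\R\to\mathbb C$, Theorem~\ref{cov} and \eqref{scales} now yield
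\begin{equation}\label{key}
\sum_{k}|\cov(g(U_k),g(V_k))|\leq16\lambda^2\kappa^2\,\frac{m}{\sigma_n^2}\,T^2\theta(q)\longrightarrow0.
\end{equation}
We use this twice. The choice $g(x)=x$ gives
\[
\sum_k\var(U_k)=\var(U)-2\sum_k\cov(U_k,V_k)\longrightarrow1.
\]
For $g(x)=e^{\ii tx}$, iterating the identity $\E e^{\ii tV_{k-1}}=\E e^{\ii tU_k}\,\E e^{\ii tV_k}+\cov(e^{\ii tU_k},e^{\ii tV_k})$ from $V_0=U$ to $V_L=0$ gives
\[
\Big|\E e^{\ii tU}-\prod_k\E e^{\ii tU_k}\Big|\leq\sum_k|\cov(e^{\ii tU_k},e^{\ii tV_k})|\longrightarrow0.
\]
The product is the characteristic function of a sum of independent variables distributed as the $U_k$. These are centred, their total variance tends to $1$, and they are bounded by $2Tq^{2d}/\sigma_n\to0$. By Lindeberg's theorem the product tends to $e^{-t^2/2}$, which completes the proof.
\end{proof}

\section{Application to determinantal point processes}\label{sec:DPP}

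\subsection{Negative association and moments of DPPs}

A DPP with kernel $K$ has intensity functions $\rho_k(x_1,\dots,x_k)=\det(K(x_a,x_b))_{a,b\leq k}$. As in \cite{PDL}, we say that $K$ satisfies Condition $\mathcal H$ if it is Hermitian and locally square integrable, and defines a locally trace class operator with spectrum in $[0,1]$. The following result places DPPs within the scope of Theorem~\ref{CLT}.

\begin{theo}[{\cite[Theorem 1.4]{Ghosh}, \cite[Theorem 3.7]{Lyons}}]\label{DPPNA}
Every DPP whose kernel satisfies $\mathcal H$ is NA.
\end{theo}

For such a process $D=-|K|^2$. If $K$ is bounded, Hadamard's inequality gives $\rho_k\leq\|K\|_\infty^k$, so for $p\geq1$ and bounded $A$,
\begin{equation}\label{mom}
\E\,2^{pN(A)}=\sum_{k\geq0}(2^p-1)^k\,\E\binom{N(A)}{k}\leq\exp\big((2^p-1)\|K\|_\infty|A|\big).
\end{equation}

\subsection{Central limit theorem for functionals of DPPs}

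Let $\tau>0$, and let $f_0$ be a bounded real function of finite sets that vanishes when $\diam(S)>\tau$. We consider
\[
f(\xi):=\sum_{S\subset\xi}f_0(S),
\]
and write $A\oplus r$ for the $r$-neighbourhood of a set $A$.

\begin{theo}[{\cite[Theorem 4.4]{PDL}}]\label{CLTDPP}
Let $X$ be a DPP whose kernel $K$ is bounded and satisfies $\mathcal H$. Let $W_n\subset\R^d$ have finite volumes tending to infinity, and put $\sigma_n^2:=\var(f(X\cap W_n))$. Suppose that, for some $\epsilon,\nu>0$:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $|\partial W_n\oplus(\tau+\nu)|=o(|W_n|)$;
\item\label{H2} $\sup_{|x-y|\geq r}|K(x,y)|=o(r^{-(d+\epsilon)/2})$;
\item\label{H3} $\liminf_n\sigma_n^2/|W_n|>0$.
\end{enumerate}
Then $\big(f(X\cap W_n)-\E[f(X\cap W_n)]\big)/\sigma_n\cvlaw\mathcal N(0,1)$.
\end{theo}

\begin{proof}
Take $R=\nu/\sqrt d$ and $s=R+2\tau$. Let $Q_i:=Ri+[-R/2,R/2)^d$ and $I_n:=\{i:Q_i\cap W_n\neq\emptyset\}$. For $i\in I_n$, the cell $Q_i$ either lies in $W_n$ or meets $\partial W_n$. Hence
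\[
|W_n|\leq R^d|I_n|\leq|W_n|+|\partial W_n\oplus(\tau+\nu)|,
\]
and $R^d|I_n|\sim|W_n|$ by \ref{H1}.

Let $f_{n,i}(\xi)$ be the sum of $f_0(S)$ over the non-empty $S\subset\xi\cap W_n$ whose lexicographically first point lies in $Q_i$. Only subsets of $C_i$ contribute to this sum, so
\[
f(X\cap W_n)=f_0(\emptyset)+\sum_{i\in I_n}f_{n,i}(X\cap C_i).
\]
It remains to check the assumptions of Theorem~\ref{CLT}. Theorem~\ref{DPPNA} gives \ref{C1}, and \ref{H3} gives \ref{C4}. Since $|f_{n,i}(X\cap C_i)|\leq\|f_0\|_\infty2^{N(C_i)}$, \eqref{mom} gives \ref{C2} for every $\delta$. Finally $c_{ij}=O(|i-j|_\infty^{-d-\epsilon})$ by \ref{H2}, so \ref{C3} holds as soon as $\delta>2d/\epsilon$.
\end{proof}

We close with two extensions.
\begin{itemize}
\item[i)] Theorems~\ref{CLT} and~\ref{CLTDPP} hold for vector-valued functionals, with normalisation $\Sigma_n^{-1/2}$, if the smallest eigenvalue of the covariance matrix $\Sigma_n$ replaces $\sigma_n^2$ in \ref{C4} and \ref{H3}. Indeed, for a unit vector $v$, Theorem~\ref{CLT} applies to the array $|I_n|^{1/2}v^{\top}\Sigma_n^{-1/2}Y_{n,i}$, whose sum has variance $|I_n|$. The Cram\'er--Wold device concludes.

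\item[ii)] Condition \ref{H2} can be weakened to
\begin{equation}\label{H2bis}
\sup_x\int_{|y-x|>r}|K(x,y)|^2\der y\longrightarrow0\qquad\text{as }r\to\infty.
\end{equation}
To see this, run the proof of Theorem~\ref{CLT} with $\theta(q)$ redefined as $\sup_i\sum_{j:\,|j-i|_\infty>q}c_{ij}$. This is at most $\kappa s^d$ times the left side of \eqref{H2bis} at $r=Rq-s$, so it tends to $0$, and \eqref{cross} still holds. Let $F_i^\pm$ be built like $f_{n,i}(X\cap C_i)$ from the positive and negative parts of $f_0$, and replace $[Y_i]_T$ by $\min(F_i^+,T)-\min(F_i^-,T)$. This variable is bounded by $T$, so the second step is unchanged.

In the first step the remainder becomes $Z_i^+-Z_i^-$, where $Z_i^\pm:=F_i^\pm-\mathbf 1_J(i)\min(F_i^\pm,T)$ is an increasing function of $X\cap C_i$. By Theorem~\ref{ext}, $\cov(Z_i^\pm,Z_j^\pm)\leq0$ when $|i-j|_\infty>s/R$. Since the $F_i^\pm$ are bounded in $L^3$ by \eqref{mom},
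\[
\var\Big(\sum_iZ_i^\pm\Big)\leq(2s/R+1)^d\sum_i\E\big[(Z_i^\pm)^2\big]=O(m/q+m/T)=o(m),
\]
as required.

Condition \eqref{H2bis} is automatic when $K(x,y)=K_0(y-x)$. Indeed, $\var(N(W))\geq0$ gives $\int_{W\times W}|K|^2\leq\|K\|_\infty|W|$ for every cube $W$. Dividing by $|W|$ and letting $W$ grow, Fatou's lemma shows that $K_0\in L^2(\R^d)$.
\end{itemize}

\appendix
\section{Proof of Theorem~\ref{ext}}\label{app}

Replacing $F$ by $\max(-u,\min(F,u))$, doing the same for $G$, and letting $u\to\infty$, we may assume that both are bounded. It then suffices to write $F(X\cap A)$ as an almost sure limit of uniformly bounded, non-decreasing functions of the counts in finite partitions of $A$. The same will apply to $G(X\cap B)$, and the inequality of Definition~\ref{defass} passes to the limit.

For a finite set $\eta\subset A$, let $\pi_k(\eta)$ be the vector of its counts in the cells cut out of $A$ by the dyadic cubes of side $2^{-k}$. The $\sigma$-algebras $\sigma(\pi_k)$ increase and generate the $\sigma$-algebra of configurations in $A$. Given $X$, choose $X'$ uniformly among the subsets of $X\cap A$, and write
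\[
\E[F(X')\mid\pi_k(X')]=h_k(\pi_k(X'))\qquad\text{with }|h_k|\leq\|F\|_\infty .
\]
By martingale convergence, $h_k(\pi_k(X'))\to F(X')$ almost surely. Given $X$, each of the finitely many subsets of $X\cap A$ is chosen with positive probability. So, almost surely, $h_k(\pi_k(\eta))\to F(\eta)$ for all $\eta\subset X\cap A$ at once. We now take the increasing envelope, as in \cite[Appendix A]{PDL}:
\[
\max_{0\leq v\leq\pi_k(X\cap A)}h_k(v)=\max_{\eta\subset X\cap A}h_k(\pi_k(\eta))\longrightarrow\max_{\eta\subset X\cap A}F(\eta)=F(X\cap A)\quad\text{a.s.},
\]
where $v$ ranges over integer vectors, ordered coordinatewise. The left side is a non-decreasing function of $\pi_k(X\cap A)$ bounded by $\|F\|_\infty$, as required. \qed

\end{document}
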